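\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\D}{\mathbb D}
\newcommand{\CK}{\omega_1^{CK}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\conf}{\operatorname{conf}}
\newcommand{\Pre}{\operatorname{Pre}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Ordinal Heights of Partial Orders Presented by Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Khoussainov and Minnes proved that automatic well-founded partial orders have ordinal height below $\omega^\omega$. We study the same problem for automata on trees and on infinite words. The results are: 1)~The heights of tree automatic well-founded partial orders are exactly the ordinals below $\omega^{\omega^\omega}$, which answers a question of Huschenbett, Kartzow, Liu and Lohrey. The bound holds even for B\"uchi automata on infinite trees; 2)~The bound $\omega^\omega$ holds for automata on infinite words; 3)~Every ordinal $\alpha\leq\CK$ is the height of a Rabin automatic well-founded partial order; 4)~Every countable or well-ordered Rabin automatic structure is tree automatic. So the Rabin automatic ordinals are those below $\omega^{\omega^\omega}$, whether or not presentations are required to be injective.
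\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}

A structure is {\bf automatic} if its elements can be coded by finite words so that finite automata recognise its domain and relations \cite{KhN95}. Coding by finite trees, infinite words, or infinite trees gives the {\bf tree automatic}, {\bf B\"uchi automatic}, and {\bf Rabin automatic} structures. The last two classes are also called $\omega$-automatic and $\omega$-tree-automatic, and they contain uncountable structures. All of these structures have decidable first order theories, and a basic problem is to find out how complicated they can nevertheless be.

For well-founded relations, the natural measure of complexity is the ordinal height. Delhomm\'e \cite{Del04} showed that the automatic ordinals are those below $\omega^\omega$, and that the tree automatic ordinals are those below $\omega^{\omega^\omega}$. Khoussainov and Minnes \cite{KhM09} showed that on finite words it is transitivity which keeps heights small. They proved that automatic well-founded partial orders have height below $\omega^\omega$, while the heights of automatic well-founded relations are cofinal in $\CK$, the least non-computable ordinal. In this paper we examine their theorem on partial orders in each of the three larger classes.

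The case of finite trees was taken up by Huschenbett, Kartzow, Liu and Lohrey \cite{HKLL13}. They obtained the bound $\omega^{\omega^\omega}$ for {\bf upwards linear} orders, in which the elements above any given element form a chain. They left the general case open, and showed by an example that Delhomm\'e's decomposition technique does not extend to it. In Section \ref{s:Upper} we remove the hypothesis of upwards linearity. We can also let the trees be infinite, as long as the automata use the B\"uchi acceptance condition.

\begin{theorem}\label{thm:Tree}
The heights of tree automatic well-founded partial orders are exactly the ordinals below $\omega^{\omega^\omega}$. The same is true of well-founded partial orders presented by B\"uchi automata on infinite trees.
\end{theorem}

On infinite words, the bound $\omega^\omega$ is known for well-orders \cite{Kus10}. It also holds for countable partial orders, because countable B\"uchi automatic structures are automatic \cite{KRB08}. The proof of Theorem \ref{thm:Tree} shows that neither restriction is needed.

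\begin{theorem}\label{thm:Word}
The heights of B\"uchi automatic well-founded partial orders are exactly the ordinals below $\omega^\omega$.
\end{theorem}

Rabin automata can test well-foundedness of trees, and this easily gives a partial order of height $\omega_1$. One might still expect a gap, with every countable height lying below $\omega^{\omega^\omega}$. Section \ref{s:Rabin} refutes this.

\begin{theorem}\label{thm:Rabin}
Every ordinal $\alpha\leq\CK$ is the height of a Rabin automatic well-founded partial order, and so is $\omega_1$.
\end{theorem}

Section \ref{s:Ordinals} shows that linear orders behave differently. Finkel and Todor\v{c}evi\'c \cite{FT12} proved that the ordinals with an injective Rabin automatic presentation, one in which each element has a single code, are those below $\omega^{\omega^\omega}$. They posed the non-injective case as a problem. We solve it by extending to trees the theorem of Kaiser, Rubin and B\'ar\'any \cite{KRB08} mentioned above.

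\begin{theorem}\label{thm:Ordinals}
A Rabin automatic structure is tree automatic if it has fewer than $2^{\aleph_0}$ elements, or if one of its relations well-orders its domain. In particular, an ordinal is Rabin automatic if and only if it is below $\omega^{\omega^\omega}$.
\end{theorem}

The tool behind Theorems \ref{thm:Tree} and \ref{thm:Word} is a rank which counts cliques. An automaton for a partial order may accept a non-transitive relation when it is started in another state, and the height of such a relation is of no use. Its clique rank, however, obeys a Ramsey theorem for well-founded trees \cite{CD18}. Theorem \ref{thm:Rabin} uses configuration graphs of Turing machines, as in \cite{KhM09}. The new point there is that a long chain in a partial order can verify a computation which no single automaton can verify.

\section{Preliminaries}\label{s:Prelim}

Partial orders are strict. In a well-founded partial order $\PP$, the {\bf rank} of an element is $r(x)=\sup\{r(y)+1 : y<x\}$, and the {\bf height} of $\PP$ is $r(\PP)=\sup\{r(x)+1 : x\in\PP\}$. (The supremum of the ranks, used in \cite{KhM09}, differs from this by at most one.) Sets of finite sequences are always ordered so that proper extensions are smaller. We write $I_\alpha$ for the set of non-empty finite decreasing sequences of ordinals below $\alpha$. It has height $\alpha$.

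To treat words and trees together, let the set of directions $\D$ be $\{0\}$ or $\{0,1\}$. A {\bf $\Sigma$-tree} is a map $x:\D^\star\to\Sigma$, where $\Sigma$ is a finite alphabet. For $\D=\{0\}$ this is an infinite word. The subtree of $x$ at a node $v$ is $x|v$. A tuple of trees is read as one tree over the product alphabet. Finite words and trees are padded with a blank symbol $\diamond$.

An {\bf automaton} has a finite set $S$ of states, an initial state $\iota$, and transitions $\Delta\subseteq S\times\Sigma\times S^{\D}$. A run labels the nodes by states in accordance with $\Delta$. A {\bf B\"uchi automaton} has a set $F$ of final states, and a run is accepting if it visits $F$ infinitely often on every infinite path. A {\bf parity automaton} assigns natural numbers, called priorities, to its states. Its run is accepting if on every infinite path the largest priority seen infinitely often is even. Relations recognised by parity automata are called {\bf regular}. We use the following classical facts (see \cite{Tho97}).
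\begin{itemize}
\item A relation is regular if and only if it is definable in monadic second order (MSO) logic.
\item Every non-empty regular set of trees contains a {\bf regular tree}, that is, a tree with finitely many distinct subtrees.
\item Regular sets of infinite words are Borel.
\item Regular relations on infinite words, or on finite trees, are recognised by B\"uchi automata.
\end{itemize}

\begin{definition}
A {\bf presentation} of a structure $\A$ consists of a regular set $A$, regular relations $R_1,\ldots,R_m$ on $A$, and a regular congruence $\approx$ such that $\A\cong(A;R_1,\ldots,R_m)/{\approx}$. It is {\bf injective} if $\approx$ is equality.
\end{definition}

The four classes of Section \ref{s:Intro} are obtained by letting $A$ consist of finite or infinite words or binary trees. In a presentation of a well-founded partial order, the relation $<$ on the codes is itself a well-founded partial order of the same height. We may therefore ignore $\approx$ until Section \ref{s:Ordinals}.

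\section{Ranks of partial orders recognised by B\"uchi automata}\label{s:Upper}

\subsection{The clique rank}

Infinite cliques in word and tree automatic relations have been studied in connection with Ramsey quantifiers; see \cite{BGLZ22}. We need an ordinal measure for relations which have no infinite clique.

\begin{definition}
Let $R$ be a binary relation. An {\bf $R$-clique} in a set $X$ is a finite or infinite sequence $x_1,x_2,\ldots$ from $X$, with repetitions allowed, such that $(x_i,x_j)\in R$ whenever $i<j$. The {\bf clique rank} $\rho(X,R)$ is the height of the set of non-empty finite $R$-cliques in $X$. If there is an infinite clique, then $\rho(X,R)=\infty$, which exceeds every ordinal.
\end{definition}

If some map from $X$ to $X'$ sends pairs in $R$ to pairs in $R'$, then clearly $\rho(X,R)\leq\rho(X',R')$.

\begin{lemma}\label{lm:Basic}
\begin{enumerate}
\item $\rho(X,R)\geq\alpha$ if and only if there are a well-founded partial order $\PP$ of height at least $\alpha$ and a map $h:\PP\to X$ with $(h(p),h(p'))\in R$ whenever $p>p'$. One can always take $\PP=I_\alpha$.
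\item If $\rho(X,R)>\alpha$, then $\rho(\{y\in X:(x,y)\in R\},R)\geq\alpha$ for some $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x_1,x_2,\ldots$ is an infinite clique, let $h$ send each sequence of length $k$ to $x_k$, and let $x=x_1$. Suppose there is none. Given $h$, induction on $r(p_k)$ shows that the image of a chain $p_1>\cdots>p_k$ is a clique of rank at least $r(p_k)$. Conversely, define $h$ on $I_\alpha$ by recursion on length, so that the images of the non-empty prefixes of $(\beta_1,\ldots,\beta_k)$ form a clique of rank at least $\beta_k$. For (2), take a one-element clique $(x)$ of rank at least $\alpha$.
\end{proof}

We quote two partition theorems. The first is \cite[Lemma 3.3]{KhM09}: if a well-founded partial order is split into two parts, its height is at most the natural sum of their heights. Hence in any finite partition of an order of height $\omega^\gamma$, some part has height $\omega^\gamma$. The second goes back to Causey and is proved by Causey and Doebele in \cite[Theorems 1.2 and 1.4]{CD18}. We state the case that we need.

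\begin{theorem}[\cite{CD18}]\label{thm:CD}
Let $\lambda=\omega^{\omega^\gamma}$, and colour the pairs $p>p'$ of $I_\lambda$ with finitely many colours. Then there is a subset of $I_\lambda$ which has height $\lambda$ in the induced order and in which all such pairs have the same colour.
\end{theorem}

Pulling a partition back along the map $h:I_\lambda\to X$ of Lemma \ref{lm:Basic}(1), and then applying the other direction of that lemma, we obtain the following.

\begin{corollary}\label{cr:Partition}
Suppose $\rho(X,R)\geq\lambda$.
\begin{enumerate}
\item If $\lambda=\omega^\gamma$ and $X=X_1\cup\cdots\cup X_k$, then $\rho(X_i,R)\geq\lambda$ for some $i$.
\item If $\lambda=\omega^{\omega^\gamma}$ and $R\cap X^2\subseteq R_1\cup\cdots\cup R_k$, then $\rho(X,R_i)\geq\lambda$ for some $i$.
\end{enumerate}
\end{corollary}

\subsection{From high rank to an infinite clique}

For $n\geq1$, put $\lambda_n=\omega^n$ in the case of words and $\lambda_n=\omega^{\omega^n}$ in the case of binary trees. The next theorem assumes no transitivity.

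\begin{theorem}\label{thm:Clique}
Let $X$ be the set of all $\Sigma$-trees and let $R\subseteq X^2$ be recognised by a B\"uchi automaton. If $\rho(X,R)\geq\lambda_n$ for all $n$, then there is an infinite $R$-clique.
\end{theorem}

We will build all members of the clique, and all the runs on pairs of them, simultaneously from the root. Let $(S,\iota,\Delta,F)$ be the automaton. For $q\in S$, let $L_q$ be the set of pairs accepted from $q$. For $\delta\in\Delta$, let $L_\delta$ be the set of pairs with an accepting run whose transition at the root is $\delta$.

In the case of words we first modify the automaton. We may assume that $R$ is irreflexive, since a pair $(x,x)\in R$ gives an infinite clique. Add a non-final state for each subset of $S$, and make $\{\iota\}$ the initial state. On a letter $(b,b)$, a subset moves to the set of all successors of its members under that letter. On a letter $(a,b)$ with $a\neq b$, it moves to any single such successor in the old automaton. The new automaton still recognises $R$, and we keep the notation $(S,\iota,\Delta,F)$ for it. Let $S_0$ be the set of added states. In the case of binary trees, make no change and let $S_0=S$.

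In both cases $\iota\in S_0$, and transitions from $S_0$ on a letter $(b,b)$ stay in $S_0$. For words, there is exactly one such transition for each state of $S_0$ and each $b$.

\begin{definition}
An {\bf $m$-pattern} is a map $\pi$ from the pairs $i<j$ of positive integers to $S$ such that
\begin{itemize}
\item $\pi(i,j)=\pi(i,m+1)$ whenever $i\leq m<j$;
\item $\pi(i,j)$ is one fixed state $q\in S_0$ whenever $m<i<j$.
\end{itemize}
An {\bf $n$-realisation} of this $m$-pattern consists of trees $x_1,\ldots,x_m$ and a set of trees $Y$ such that
\begin{itemize}
\item $(x_i,x_j)\in L_{\pi(i,j)}$ for $i<j\leq m$;
\item $(x_i,y)\in L_{\pi(i,m+1)}$ for $i\leq m$ and $y\in Y$;
\item $\rho(Y,L_q)\geq\lambda_n$.
\end{itemize}
An $m$-pattern is {\bf good} if it has an $n$-realisation for every $n$.
\end{definition}

There are only finitely many $m$-patterns, and an $(n+1)$-realisation is also an $n$-realisation. So there is a number $N(m)$ such that every $m$-pattern with an $N(m)$-realisation is good.

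\begin{lemma}\label{lm:Promote}
A good $m$-pattern is also a good $(m+1)$-pattern.
\end{lemma}
\begin{proof}
It is clearly an $(m+1)$-pattern. Take an $(n+1)$-realisation $x_1,\ldots,x_m,Y$ of the $m$-pattern. By Lemma \ref{lm:Basic}(2) there is $x_{m+1}\in Y$ such that $Y'=\{y\in Y:(x_{m+1},y)\in L_q\}$ satisfies $\rho(Y',L_q)\geq\lambda_n$. Then $x_1,\ldots,x_{m+1},Y'$ is an $n$-realisation of the $(m+1)$-pattern.
\end{proof}

\begin{lemma}\label{lm:Step}
Let $\pi$ be a good $m$-pattern. There are $\ell\geq1$, good $m$-patterns $\pi_v$ for $|v|\leq\ell$ with $\pi$ at the root, and letters $a_i(v)$ for $i\geq1$ and $|v|<\ell$, such that:
\begin{enumerate}
\item for all $i<j$ and $|v|<\ell$,
\[
\bigl(\pi_v(i,j),\ (a_i(v),a_j(v)),\ (\pi_{vd}(i,j))_{d\in\D}\bigr)\in\Delta;
\]
\item for all $i<j\leq m$, every node of length $\ell$ has a proper prefix $v$ with $\pi_v(i,j)\in F$.
\end{enumerate}
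\end{lemma}
\begin{proof}
Let $n=N(m)$. Fix an $n$-realisation $x_1,\ldots,x_m,Y$ of $\pi$, and for $i<j\leq m$ fix an accepting run $\sigma_{ij}$ on $(x_i,x_j)$ from $\pi(i,j)$. By recursion on $v\in\D^\star$ we define an $m$-pattern $\pi_v$ and a set $Y_v$ such that $x_1|v,\ldots,x_m|v,Y_v$ is an $n$-realisation of $\pi_v$, and $\pi_v(i,j)=\sigma_{ij}(v)$ for $i<j\leq m$. At the root we take $\pi$ and $Y$.

Suppose $\pi_v$ and $Y_v$ are given, and let $q=\pi_v(m+1,m+2)$. For each $y\in Y_v$ record its root letter $b$. Also record, for each $i\leq m$, the root transition $\delta_i$ of some accepting run on $(x_i|v,y)$ from $\pi_v(i,m+1)$. There are finitely many possible records. By Corollary \ref{cr:Partition}(1), the record is constant on a set $Y'\subseteq Y_v$ with $\rho(Y',L_q)\geq\lambda_n$.

On $Y'$, the relation $L_q$ is the union of the relations $L_\delta$, where $\delta$ ranges over the transitions from $q$ on $(b,b)$. One of these satisfies $\rho(Y',L_\delta)\geq\lambda_n$. For binary trees this is Corollary \ref{cr:Partition}(2), and for words there is only one such $\delta$.

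Put $a_i(v)=x_i(v)$ for $i\leq m$ and $a_i(v)=b$ for $i>m$. Define the $m$-patterns $\pi_{vd}$ so that the transition displayed in (1) is the one used by $\sigma_{ij}$ at $v$ if $j\leq m$, is $\delta_i$ if $i\leq m<j$, and is $\delta$ if $m<i$. Let $Y_{vd}=\{y|d:y\in Y'\}$. If $q_d$ is the state which $\delta$ sends in direction $d$, then $q_d\in S_0$, and the map $y\mapsto y|d$ sends pairs in $L_\delta$ to pairs in $L_{q_d}$. Hence $\rho(Y_{vd},L_{q_d})\geq\lambda_n$. The other two conditions on a realisation follow by restricting the chosen runs to subtrees. This completes the recursion.

Every $\pi_v$ is good because $n=N(m)$. Each of the finitely many runs $\sigma_{ij}$ meets $F$ on every infinite path, so K\"onig's Lemma gives an $\ell$ satisfying (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Clique}]
We assign a pattern $\pi_v$ and letters $a_i(v)$ to every node $v$, in stages. At the start of stage $m$ we have a finite maximal antichain of nodes, each carrying a good $m$-pattern. For $m=0$ this is the root with the constant pattern $\iota$, which is good by hypothesis. At stage $m$, apply Lemma \ref{lm:Step} at each node of the antichain. The last levels of the resulting finite trees form the next antichain. By Lemma \ref{lm:Promote}, its nodes carry good $(m+1)$-patterns.

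In the limit each $a_i$ is a $\Sigma$-tree. For $i<j$, the map $v\mapsto\pi_v(i,j)$ is a run on $(a_i,a_j)$ from $\iota$. On every infinite path, this run visits $F$ during each stage $m\geq j$. Hence $(a_i,a_j)\in R$ for all $i<j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Tree} and \ref{thm:Word}]
Let $(A,<)$ be a well-founded partial order such that a B\"uchi automaton recognises $<$, and let $R=\{(x,y):x>y\}$. There is no infinite $R$-clique. By Lemma \ref{lm:Basic}(1) and Theorem \ref{thm:Clique}, the height of $(A,<)$ is at most $\rho(X,R)$, which is less than some $\lambda_n$. This gives the upper bounds. Conversely, the ordinal $\alpha$ has height $\alpha$. It is automatic if $\alpha<\omega^\omega$ and tree automatic if $\alpha<\omega^{\omega^\omega}$ \cite{Del04}.
\end{proof}

Theorem \ref{thm:Clique} bounds other ordinal invariants as well. A {\bf well partial order} is one in which every infinite sequence has terms $x_i\leq x_j$ with $i<j$. Its {\bf maximal order type} is the supremum of the order types of all its linear extensions.

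\begin{corollary}
The maximal order type of a B\"uchi automatic well partial order is below $\omega^\omega$. That of a tree automatic well partial order is below $\omega^{\omega^\omega}$.
\end{corollary}
\begin{proof}
The relation $R=\{(x,y)\in A^2:x\not\leq y\}$ is recognised by a B\"uchi automaton and has no infinite clique. By Lemma \ref{lm:Basic}(1), its clique rank bounds the order type of every linear extension.
\end{proof}

\section{Rabin automatic partial orders of high rank}\label{s:Rabin}

Fix a computable linear order $\prec$ on $\omega$. Let $W$ be its largest well-ordered initial segment, and assume that the order type $\alpha$ of $W$ is infinite. For $a\in W$, let $|a|$ be the order type of the set of predecessors of $a$. We construct a Rabin automatic well-founded partial order $\PP$ of height $\alpha$.

Each element of $\PP$ will carry a tree on which steps of a Turing machine are written. An automaton can check each step, but it cannot check that one step begins where the previous one ended. A chain of $\ell$ elements will check this for configurations of length $\ell$, with each element responsible for one letter.

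\subsection{The construction}

{\bf The machine}. Let $\M$ be a nondeterministic Turing machine which receives one input bit at each step and may ignore it. Configurations in one distinguished state are {\bf choice} configurations. The initial configuration $c_0$ is a choice configuration holding a symbol $\infty$, which we regard as $\prec$-above all numbers. The program is as follows.
\begin{itemize}
\item From a choice configuration holding $a$, guess a number $b$ in unary. (The guessing may fail to stop.) Halt unless $b\prec a$. Then inspect one input bit. If it is $0$, proceed to a choice configuration holding $b$. If it is $1$, start the test of $b$.
\item To {\bf test} $b$, read input of the form $1^k0$ and then decide whether $k\prec b$. If so, start the test of $k$. If not, idle forever.
\end{itemize}
The states used for reading $1^k0$ and for idling are the {\bf waiting} states. Each of the other phases takes at least one step and uses no waiting state. The guess is the only nondeterminism.

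We write configurations as non-empty words in the usual way, and append one blank tape cell at each step. Write $c\to_i d$ if $\M$ can move from $c$ to $d$ on input bit $i$. Then $|d|=|c|+1$, and finite automata recognise $\to_0$ and $\to_1$. The {\bf convolution} of such a pair is the two-track word with $c\diamond$ on the first track and $d$ on the second.

\medskip
{\bf Boards}. Consider a non-empty prefix-closed set $T\subseteq\omega^{<\omega}$ in which each node is labelled by a two-track letter or by $\#$. The nodes labelled $\#$ are {\bf separators}. A {\bf block} $B$ is a path $u_0,u_1,\ldots,u_{\ell+1}$, each node a child of the previous one, on which exactly $u_0$ and $u_{\ell+1}$ are separators. Its length is $|B|=\ell$, its {\bf positions} are $u_1,\ldots,u_\ell$, and it spells the word formed by their labels. A {\bf link} is a pair of blocks $(B,B')$ such that $B'$ starts at the separator where $B$ ends. We call $T$ a {\bf board} if the following hold.
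\begin{enumerate}
\item[(B1)] The root is a separator, and every infinite path contains infinitely many separators.
\item[(B2)] Each block spells the convolution of a pair $c\to_i d$, where $i=0$ if $u_1=u_00$ and $i=1$ otherwise. If $u_0$ is the root, then $c=c_0$.
\end{enumerate}
We call $c$ the {\bf source} and $d$ the {\bf target} of the block. Put $\conf(u_{\ell+1})=d$, and let $\conf$ of the root be $c_0$. A separator $u$ is a choice node, or a waiting node, if $\conf(u)$ is in a state of that kind.
\begin{enumerate}
\item[(B3)] If $u\in T$ is not a choice node, then $un\in T$ for all $n\in\omega$.
\item[(B4)] On every infinite path, all but finitely many separators are waiting nodes.
\end{enumerate}
By (B1) and (B3), every child in $T$ of a separator lies on a block starting at that separator. Note that a block starting at $u$ is not required to have source $\conf(u)$, unless $u$ is the root.

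For a set $Z$ of choice nodes, let $\Pre(Z)$ be the set of choice nodes having a child $v\in T$ with the following property: on every path starting at $v$, the first choice node, if there is one, belongs to $Z$.

\medskip
{\bf The elements}. An element of $\PP$ is a tuple $x=(T,Z_x,\theta_x,G_x)$, where $T$ is a board, $Z_x$ is a set of choice nodes, $\theta_x:T\to\omega$, and $G_x\subseteq T$, subject to two conditions. To state them, consider a block $B$ as above and write $u_{i+1}=u_in_i$. Let $f_x(B)$ be the least $i\in\{1,\ldots,|B|\}$ with $n_i\geq\theta_x(u_i)$, and let $f_x(B)=\infty$ if there is none.
\begin{enumerate}
\item[(E1)] The root belongs to $\Pre(Z_x)$.
\item[(E2)] For each link $(B,B')$ with $i=f_x(B)$ finite, $G_x$ contains exactly one position of $B'$. Denote its index by $j=g_x(B,B')$. The $j$th letter on the first track of $B'$ equals the $i$th letter on the second track of $B$. If $i=1$ then $j=1$, and if $i=|B|$ then $j=|B'|-1$.
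\end{enumerate}

\medskip
{\bf The order}. Put $y<x$ if $x$ and $y$ have the same board $T$ and:
\begin{enumerate}
\item[(O1)] $Z_x\subseteq Z_y\cap\Pre(Z_y)$;
\item[(O2)] $\theta_x(u)<\theta_y(u)$ for all $u\in T$, and hence $f_x\leq f_y$;
\item[(O3)] for each link $(B,B')$ such that $f_y(B)$ is finite and at most $f_x(B)+1$,
\[
g_y(B,B')-g_x(B,B')=f_y(B)-f_x(B).
\]
\end{enumerate}

\begin{lemma}
$\PP$ is a partial order with an injective Rabin automatic presentation.
\end{lemma}
\begin{proof}
Irreflexivity follows from (O2). Suppose $z<y<x$. Conditions (O1) and (O2) clearly hold for $z$ and $x$. Suppose $f_z(B)$ is finite and at most $f_x(B)+1$. Since $f_x(B)\leq f_y(B)\leq f_z(B)$, condition (O3) applies both to $y<x$ and to $z<y$. Adding the two equations gives (O3) for $z$ and $x$.

The map $n_1\cdots n_k\mapsto0^{n_1}1\cdots0^{n_k}1$ identifies $\omega^{<\omega}$ with a definable subset of the binary tree, on which the prefix order and the order of siblings are MSO definable. Code $\theta_x$ by the set $\{u\,\theta_x(u):u\in T\}$. A block is given by its two end nodes, and the positions with indices $f_x(B)$ and $g_x(B,B')$ are definable. Condition (B2) is definable because finite automata recognise $\to_0$ and $\to_1$. Condition (O3) says that equal positions in $B$ go to equal positions in $B'$, and consecutive positions go to consecutive positions. The remaining conditions translate directly into MSO logic.
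\end{proof}

\subsection{The height of $\PP$}

\begin{lemma}\label{lm:Lower}
There is an order preserving map from $I_\alpha$ to $\PP$.
\end{lemma}
\begin{proof}
We build, starting from the root, a board $T$ which records true computations. A choice node $u$ holding $a$ gets the children $ub$ with $b\in W$ and $b\prec a$, and after $ub$ the machine is made to guess $b$. Every other node gets all its children. If $v\in T$ is a child of a separator $u$, the input bit given by $v$ and the prescribed guess determine a successor $d$ of $\conf(u)$. Every path starting at $v$ is labelled first by the convolution of $\conf(u)$ and $d$, and then by $\#$.

These computations never halt, and (B1)--(B3) hold. As $W$ is a well-ordered initial segment, each infinite path passes through finitely many choice nodes and starts finitely many tests. So the machine eventually reads or idles forever, and (B4) holds.

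The {\bf history} of a choice node $u$ is the sequence of numbers held by the choice nodes other than the root on the path to $u$, including $u$. Identify $I_\alpha$ with the set of non-empty finite $\prec$-decreasing sequences from $W$. For $s\in I_\alpha$, define an element $x_s$ on the board $T$ as follows. Its set $Z$ consists of the choice nodes whose history is a prefix of $s$. Its function $\theta$ is constantly the length of $s$. Its set $G$ consists of the $f(B)$th position of $B'$, for every link $(B,B')$ with $f(B)$ finite. A position of $B'$ determines $B$, so $g(B,B')=f(B)$. In every link the source of $B'$ is the target of $B$, so (E2) holds.

If a choice node $u$ has history $h$, and $hb$ is a prefix of $s$, then the child $ub$ shows that $u\in\Pre(Z_{x_s})$. This gives (E1). It also gives (O1) for $x_s<x_{s'}$ whenever $s$ properly extends $s'$. Conditions (O2) and (O3) are immediate.
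\end{proof}

For the upper bound, fix any board $T$, and let $\PP_T$ be the set of elements with board $T$. In the next three lemmas we assume that $\PP_T$ contains chains of every finite length.

A block $B$ is {\bf certified} if there is a chain $x_1>\cdots>x_{|B|}$ in $\PP_T$ with $f_{x_i}(B)=i$ for all $i$. A separator is {\bf sound} if every block on the path from the root to it is certified. In particular, the root is sound.

\begin{lemma}\label{lm:Copy}
Every block starting at a sound separator $u$ has source $\conf(u)$. Hence the configurations along the path to a sound separator form a computation of $\M$ from $c_0$.
\end{lemma}
\begin{proof}
For the root this is (B2). Otherwise let $B$ be the block ending at $u$, certified by $x_1>\cdots>x_\ell$, and let $B'$ start at $u$. By (E2), $g_{x_1}(B,B')=1$. By (O3), $g_{x_i}(B,B')=i$ for all $i\leq\ell$. Now (E2) shows that $|B'|=\ell+1$, and that the source of $B'$ agrees with the target of $B$ in each of its $\ell$ letters.
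\end{proof}

\begin{lemma}\label{lm:Extend}
If $u$ is sound and $v\in T$ is a child of $u$, then some block starting with $u,v$ ends at a sound separator.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:Copy}, all blocks starting at $u$ have length $\ell=|\conf(u)|+1$. Take a chain $x_1>\cdots>x_\ell$ in $\PP_T$. Put $u_1=v$ and $u_{i+1}=u_i\,\theta_{x_i}(u_i)$ for $i\leq\ell$. By (B1) and (B3), the nodes $u,u_1,\ldots,u_{\ell+1}$ form a block $B$. For $k<i$ we have $\theta_{x_k}(u_k)<\theta_{x_i}(u_k)$ by (O2). Thus $f_{x_i}(B)=i$, and $B$ is certified.
\end{proof}

\begin{lemma}\label{lm:Descend}
Let $u\in\Pre(Z)$ be a sound choice node holding $a$. Then $Z$ contains a sound choice node holding some $b\in W$ with $b\prec a$.
\end{lemma}
\begin{proof}
Let the child $v$ witness $u\in\Pre(Z)$. Starting through $v$ and applying Lemma \ref{lm:Extend} repeatedly, we follow a computation of $\M$ along sound separators. Until we meet a choice node, (B3) lets us continue with whichever input bit we like. So this computation does not halt, and by (B4) it does not guess forever. It therefore reaches a sound separator $u'$ at which $\M$ has guessed some $b\prec a$ and is about to inspect an input bit.

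Suppose $b\notin W$. From $u'$ we could supply the bit $1$ and then feed an infinite descending sequence below $b$ to the successive tests. This would give an infinite path violating (B4). Hence $b\in W$. Supplying the bit $0$ at $u'$ instead, we reach a sound choice node holding $b$. It is the first choice node on a path starting at $v$, so it lies in $Z$.
\end{proof}

\begin{proposition}\label{ppn:Height}
$\PP$ is well-founded and has height $\alpha$.
\end{proposition}
\begin{proof}
Elements with different boards are incomparable. By Lemma \ref{lm:Lower}, it suffices to show that each $\PP_T$ is well-founded of height at most $\alpha$. If its chains have bounded length, this holds because $\alpha$ is infinite.

Otherwise, (E1) and Lemma \ref{lm:Descend} show that for each $x\in\PP_T$ the set $Z_x$ contains a sound choice node holding some $a\in W$. Let $\mu(x)<\alpha$ be the least value of $|a|$ over such nodes. If $y<x$, then a node attaining $\mu(x)$ lies in $\Pre(Z_y)$ by (O1), so $\mu(y)<\mu(x)$ by Lemma \ref{lm:Descend}. Thus $\mu$ is an order preserving map from $\PP_T$ to $\alpha$.
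\end{proof}

\noindent{\bf Theorem \ref{thm:Rabin}.~}{\em Every ordinal $\alpha\leq\CK$ is the height of a Rabin automatic well-founded partial order, and so is $\omega_1$.}

\begin{proof}
Finite ordinals are trivial. For an infinite computable $\alpha$, apply Proposition \ref{ppn:Height} to a computable well-order of type $\alpha$. For $\CK$, apply it to Harrison's computable linear order \cite{Har68}, whose largest well-ordered initial segment has type $\CK$.

For $\omega_1$, take the pairs $(T,u)$ where $T\subseteq\omega^{<\omega}$ is a tree with no infinite path and $u\in T$. Put $(T,u)<(T',u')$ if $T=T'$ and $u$ properly extends $u'$. This order is MSO definable, and the ranks of its elements are exactly the countable ordinals.
\end{proof}

\section{Rabin automatic ordinals}\label{s:Ordinals}

Let $\A$ satisfy one of the two hypotheses of Theorem \ref{thm:Ordinals}, and fix a presentation with domain $A$ and congruence $\approx$. All trees in this section are infinite binary trees. For injective presentations one can use the description of countable regular tree languages in \cite{Niw91}, \cite{BKR10}. Here $A$ may be uncountable, and we show instead that each $\approx$-class contains a tree assembled from a finite top part and a fixed finite stock of subtrees. The idea of shuffling factors of equal type is taken from the proof for words in \cite{KRB08}. For trees we must also deal with factors which lie along different paths.

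\subsection{Types and shuffles}

Fix a parity automaton which recognises $\approx$ from one state and, in the well-ordered case, recognises the order $<$ from another. The {\bf type} $\tp(s,t)$ of a pair of trees is the set of states from which it is accepted. It determines whether $s\approx t$ and whether $s<t$. In particular, $\tp(s)=\tp(s,s)$ determines whether $s\in A$.

A {\bf context} is a tree from which the subtree at one non-root node, the {\bf hole}, has been removed. Its {\bf depth} is the length of the hole, and its {\bf side trees} are the subtrees branching off the path to the hole. Substitution into holes defines the products $Ct$, $CD$ and $C_1C_2\cdots$. For contexts $C,C'$ with the same hole, $\tp(C,C')$ is the set of triples $(q,k,q')$ for which some run on $(C,C')$ starts in $q$, reaches the hole in $q'$, has largest priority $k$ on the path between them, and is accepting on all side trees. Write $\tp(C)=\tp(C,C)$.

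Cutting and pasting runs shows that the type of a pair of products, whose corresponding factors have the same holes, depends only on the types of the pairs of factors. For infinite products this dependence is given by a parity condition on the sequence of types, so it is Borel. Likewise, a type is unchanged when the pair of subtrees at a node is replaced by a pair of the same type.

We use the Kuratowski--Ulam theorem, and Mycielski's theorem that a meagre equivalence relation on $2^\omega$ has $2^{\aleph_0}$ classes (see \cite[8.41, 19.1]{Kec95}).

\begin{lemma}\label{lm:Category}
Let $x_z\in A$ for $z\in2^\omega$, and suppose $\tp(x_z,x_w)$ is a Borel function of $(z,w)$. Then the equivalence relation $x_z\approx x_w$ on $2^\omega$ has a non-meagre class.
\end{lemma}
\begin{proof}
Suppose all classes are meagre. Then the relation is meagre by Kuratowski--Ulam, so $\A$ has $2^{\aleph_0}$ elements. We must therefore be in the well-ordered case. If some set $\{z:x_z<x_w\}$ is non-meagre, let $J$ be the smallest such set. Otherwise let $J=2^\omega$. Then $J$ is Borel and non-meagre. For each $w\in J$, the set of $z$ with $x_z<x_w$ or $x_z\approx x_w$ is meagre. By Kuratowski--Ulam, the set of all such pairs $(z,w)\in J^2$ is meagre. Together with its mirror image it covers $J^2$. So $J^2$ is meagre, and hence so is $J$, a contradiction.
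\end{proof}

\begin{lemma}\label{lm:Shuffle}
Let $x=C_1C_2\cdots$ belong to $A$, and for each $i$ let $C_i'$ have the same hole and the same type as $C_i$. Then $x\approx C_1\cdots C_kC'_{k+1}C'_{k+2}\cdots$ for some $k\geq1$.
\end{lemma}
\begin{proof}
For a set $X$ of positive integers, let $x_X$ be the product which uses $C_i'$ for $i\in X$ and $C_i$ otherwise. Since $\tp(C_i,C_i)=\tp(C_i',C_i')$, the type $\tp(x_X,x_Y)$ depends only on the two differences $X\setminus Y$ and $Y\setminus X$. In particular, every $x_X$ is in $A$. Write $X\sim Y$ if $x_X\approx x_Y$.

By Lemma \ref{lm:Category}, some class is comeagre in a basic open set $\{X:X\cap[1,k]=X_0\}$, where we may take $k\geq1$. Let $J=\{i:i>k\}$. Deleting $X_0$ from two members of this open set does not change their differences. So there is a class $\mathcal G$ which contains comeagre many subsets of $J$. We show that it contains every $X\subseteq J$. This gives $\emptyset\sim J$, as required.

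Consider the space $3^J$ of pairs $(U,V)$ of disjoint subsets of $J$. The three maps sending $(U,V)$ to $X\triangle U$, $X\triangle V$ and $X\triangle U\triangle V$ are continuous and open, so preimages of comeagre sets are comeagre. Choose $(U,V)$ with all three images in $\mathcal G$. The pair $(X,X\triangle V)$ has the same differences as $(X\triangle U,X\triangle U\triangle V)$. Hence $X\sim X\triangle V$, and $X\in\mathcal G$.
\end{proof}

\subsection{Finite codes for the classes}

The trees of a given type form a regular set. So there is a finite set $\F$ of regular trees, closed under subtrees, which contains a tree of every type that occurs. A context is {\bf simple} if all its side trees are in $\F$.

For a tree $f$, let $f^v$ be the context obtained by making $v$ the hole. The {\bf profile} of a context $C$ with hole $v$ consists of $\tp(C)$ and the map
\[
f\in\F\ \longmapsto\ \bigl(\tp(C,f^v),\ \tp(f^v,C),\ f|v\bigr).
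\]
The profiles of $C$ and $D$ determine that of $CD$, so profiles form a finite semigroup. Moreover, if $t=C_1C_2\cdots$, then the profiles of the factors determine $\tp(t)$, $\tp(t,f)$ and $\tp(f,t)$ for all $f\in\F$.

For each profile $e$ of a simple context, fix a simple context $D_e$ of profile $e$. Let $\F'$ be the finite set consisting of $\F$ and all subtrees of the regular trees $D_e^\omega=D_eD_e\cdots$. Let $K$ be the set of trees all of whose subtrees at some level belong to $\F'$.

\begin{lemma}\label{lm:Tail}
Suppose $Ct\in A$, where $t$ is an infinite product of simple contexts. Then there is $s\in K$ with $\tp(s)=\tp(t)$ and $Cs\approx Ct$.
\end{lemma}
\begin{proof}
By Ramsey's theorem we can regroup the factors as $t=B_0B_1B_2\cdots$, where $B_1,B_2,\ldots$ all have the same idempotent profile $e$, and $B_0$ ends with a factor of profile $e$. Put $H=CB_0$. Then $\tp(HD)=\tp(H)$ whenever $D$ has profile $e$. It suffices to find $l\geq0$ with
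\begin{equation}\label{eq:Tail}
HB_1B_2\cdots\ \approx\ HB_1\cdots B_lD_e^\omega,
\end{equation}
because $s=B_0\cdots B_lD_e^\omega$ belongs to $K$ and has the same type as $t$.

{\em Case 1: the holes of any two simple contexts of profile $e$ are comparable in the prefix order.} By the pigeonhole principle there are $l_0<l_1<\cdots$ such that the depth of each product $B_{l_j+1}\cdots B_{l_{j+1}}$ is a multiple of the depth of $D_e$. This product and the power of $D_e$ of the same depth both have profile $e$. They therefore have the same hole and the same type. Lemma \ref{lm:Shuffle} now gives \eqref{eq:Tail}.

{\em Case 2: there are simple contexts $E_0,E_1$ of profile $e$ with incomparable holes.} Let $\mathcal T$ be the set of infinite products of simple contexts of profile $e$. For $p,p'\in\mathcal T$, consider the pair $(E_0p,E_1p')$. At the hole of $E_0$ it has the subtrees $(p,f)$, and at the hole of $E_1$ it has the subtrees $(f',p')$, where $f,f'\in\F$ depend only on $E_0$ and $E_1$. The types of these two pairs are determined by $e$, and the rest of $(E_0p,E_1p')$ is fixed. So $\tp(E_0p,E_1p')$ does not depend on $p$ and $p'$. The same holds with $E_0$ and $E_1$ exchanged.

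For $z\in2^\omega$ put $x_z=HE_{z(0)}E_{z(1)}\cdots$. This tree has the type of $Ct$, so it lies in $A$. Since $\tp(HE_{z(0)}\cdots E_{z(n-1)})=\tp(H)$, the type $\tp(x_z,x_w)$ for $z\neq w$ depends only on which of $z,w$ has $0$ at their first difference. Lemma \ref{lm:Category} applies, and yields distinct $z,w$ with $x_z\approx x_w$. Consequently $HE_0p\approx HE_1p'$ for all $p,p'\in\mathcal T$. By symmetry and transitivity, $HE_0p\approx HE_0p'$ for all $p,p'\in\mathcal T$. As $\tp(HE_0)=\tp(H)$, we get $Hp\approx Hp'$. This gives \eqref{eq:Tail} with $l=0$.
\end{proof}

\begin{lemma}\label{lm:Represent}
Every $x\in A$ is $\approx$-equivalent to a member of $K$.
\end{lemma}
\begin{proof}
Write $x[v/s]$ for the result of replacing $x|v$ by $s$. Call $v$ {\bf settled} if there is $s\in K$ with $\tp(s)=\tp(x|v)$ and $x[v/s]\approx x$. We must show that the root is settled.

Suppose $v0$ and $v1$ are settled by $s_0$ and $s_1$, and let $x'=x[v0/s_0]$. The contexts obtained from $x$ and $x'$ by making $v1$ the hole have the same type. Hence $\tp(x',x'[v1/s_1])=\tp(x,x[v1/s_1])$, and so $x'[v1/s_1]\approx x'\approx x$. The subtree of $x'[v1/s_1]$ at $v$ lies in $K$ and has the type of $x|v$. Thus $v$ is settled.

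If the root is not settled, it follows that there is an infinite path of unsettled nodes. Write $x=C_1C_2\cdots$, with contexts of depth one along this path. Obtain $C_i'$ from $C_i$ by replacing its side tree with a member of $\F$ of the same type. By Lemma \ref{lm:Shuffle} we have $x\approx Ct$, where $C=C_1\cdots C_k$ and $t=C'_{k+1}C'_{k+2}\cdots$. If $v$ is the hole of $C$, then $\tp(t)=\tp(x|v)$. Lemma \ref{lm:Tail} now shows that $v$ is settled, a contradiction.
\end{proof}

\noindent{\bf Theorem \ref{thm:Ordinals}.~}{\em A Rabin automatic structure is tree automatic if it has fewer than $2^{\aleph_0}$ elements, or if one of its relations well-orders its domain. In particular, an ordinal is Rabin automatic if and only if it is below $\omega^{\omega^\omega}$.}

\begin{proof}
Code the members of $K$ by finite full binary trees whose inner nodes are labelled in $\Sigma$ and whose leaves are labelled in $\F'$. The decoded tree is MSO definable from its code. Indeed, $\F'$ is finite and closed under subtrees, so one can guess the member of $\F'$ at each node beyond a leaf and check the guess locally. Hence $A$, $\approx$, and the relations of the presentation pull back to regular relations on finite trees. By Lemma \ref{lm:Represent}, they form a presentation of $\A$. By a theorem of Colcombet and L\"oding \cite{CL07}, a structure with a presentation by finite trees also has an injective one. The statement on ordinals now follows from Delhomm\'e's theorem \cite{Del04}.
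\end{proof}

\section{Conclusion}

For finite or infinite words, the heights of well-founded partial orders are the ordinals below $\omega^\omega$. For finite trees, and for infinite trees with B\"uchi acceptance, they are the ordinals below $\omega^{\omega^\omega}$. In all these cases partial orders reach exactly as high as well-orders do. With Rabin automata, well-orders stay below $\omega^{\omega^\omega}$, whereas partial orders attain every computable ordinal, $\CK$, and $\omega_1$. We have not determined the full set of heights in this last case. Also, the numbers $N(m)$ of Section \ref{s:Upper} are obtained non-effectively, and our proofs give no algorithm for computing a height from a presentation.

\end{document}
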